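\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\vp}{\operatorname{ord}_p}
\newcommand{\cE}{\mathcal{E}}

\title[A Tree-Function Congruence for Wild B\"ottcher Coordinates]{A Tree-Function Congruence for Wild B\"ottcher Coordinates of Prime-Power Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an odd prime $p$ and $q=p^e$ with $e\ge2$, let $x\sum_{k\ge0}a_kx^k/k!$ be the inverse B\"ottcher coordinate of $x^q+qp^rx^{q+1}$, where $r\ge0$. Ren proved a digit-sum law for the $a_k$ when $r=0$. For $r\ge1$, Ren obtained a digit-weight bound, the leading terms at indices divisible by $p$, a recursion at the powers of $p$, and the radius of convergence. We give a short proof of all these results, and of their stability under small tails, by deriving them from the single congruence
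\[
        a_k\equiv (k+1)^{k-1}M(k)\pmod{pM(k)},
\]
where $M(k)$ is an explicit signed power of $p$. The congruence comes from comparing the coordinate with a closed-form series built from the tree function. It holds for every $k$ and every $r\ge0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a field of characteristic zero, a germ $\varphi(x)=x^q+\cdots$ with $q\ge2$ is conjugate to $x^q$ by a unique formal series tangent to the identity. This goes back to B\"ottcher; see \cite[Chapter~9]{Milnor}. The $p$-adic theory of this conjugacy was taken up in \cite{Ingram,DGKNTY}. It is most delicate in the wild case $p\mid q$, because solving for the coefficients requires a division by $q$ at every step.

Let $p$ be an odd prime, let $e\ge2$ and $r\ge0$ be integers, and set $q=p^e$. We consider the formal germs
\begin{equation}\label{eq:family}
        \varphi(x)=x^q+qp^rx^{q+1}+q\sum_{h\ge1}\vartheta_hx^{q+1+h},
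        \qquad \vartheta_h\in\Qp,
\end{equation}
and their inverse B\"ottcher coordinates
\[
        f(x)=x\sum_{k\ge0}\frac{a_k}{k!}x^k,\qquad a_0=1,\qquad \varphi(f(x))=f(x^q).
\]
Following Ren \cite{Ren}, we call $\varphi$ \emph{clean} if every $\vartheta_h$ is zero, and we refer to $r=0$ as the \emph{special fiber} and to $r\ge1$ as the \emph{higher fibers}.

Salerno and Silverman \cite{SS} proved that the $a_k$ are integral for clean germs, and that $a_{p^n}\equiv-1\pmod p$ when $e=2$ and $r=0$. They also conjectured congruences, valuations and a radius of convergence for $e=2$. Fu and Nie \cite{FuNie} proved the radius conjecture. Their Theorem~1.3, with $d=q$, $c=p^{r+e}$ and $N=\lceil r/e\rceil$, in fact gives the radius of the clean family for every $e$. The finer description of the $a_k$, restated in Theorems~\ref{thm:special}--\ref{thm:tail} below, is due to Ren \cite{Ren}, whose proof is the only one we know. It analyzes the carries in a multinomial recursion for $a_k$, sums the surviving terms by cumulant identities over vector partitions, and runs separate inductions for the special fiber, the higher fibers and the tails. Our purpose is to replace all of this by one short argument.

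\medskip
\noindent\emph{Method.}
Put $y_j=-p^rx^{q^j}/q^j$, and let $R$ be the ring of $\Zp$-linear combinations of the monomials $\prod_jy_j^{\eta_j}/\eta_j!$. The operator $F(x)\mapsto F(x^q)/q$, which carries the troublesome division by $q$, sends $y_j$ to $y_{j+1}$ and sends every monomial with two or more factors into $pR$. Modulo $pR$, the logarithm of the B\"ottcher equation for $g=f/x$ therefore reduces to
\[
        \log g\equiv y_0g+y_1+y_2+\cdots.
\]
The tree function solves this equation in closed form. In each degree a single monomial of the solution dominates, and we read off its coefficient.

Several ingredients have precedents. Ren uses the logarithmic equation and the tree function to find $a_0,\dots,a_{p-1}$ modulo $p$ in the special fiber \cite[Proposition~5.1]{Ren}. The index of the dominant monomial is the \emph{canonical partition} of Fu and Nie, who use it, together with a comparison to a simpler functional equation, to find the valuations of the coefficients of $f^{-1}$ \cite[Propositions~3.3 and~4.2]{FuNie}. The series $\sum_jx^{q^j}/q^j$ and the operator above are modeled on the Artin--Hasse exponential and the Dieudonn\'e--Dwork lemma \cite{Dieudonne}. What we add is the ring $R$ and the explicit solution modulo $pR$, valid in all degrees. No result of these papers is used in the proofs.

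\medskip
To state the congruence, set
\[
        \mu:=\frac{q-1}{p-1},\qquad
        s:=\left\lceil\frac re\right\rceil,\qquad
        u_j:=r+\frac{q^j-1}{p-1}-ej\quad(j\ge0),
\]
and, for $n\ge0$,
\[
        N(n):=\min\left(\left\lfloor\frac ne\right\rfloor,s\right),\qquad
        w_n:=p^{\,n-eN(n)}u_{N(n)},\qquad
        \varepsilon(n):=(-1)^{1+eN(n)}.
\]
We always write $k=\sum_nk_np^n$ for the base-$p$ expansion of $k\ge0$, and we put
\[
        S_p(k):=\sum_nk_n,\qquad
        \Lambda(k):=\sum_nk_nw_n,\qquad
        M(k):=p^{\Lambda(k)}\prod_n\varepsilon(n)^{k_n}.
\]

\begin{theorem}[Uniform congruence]\label{thm:main}
Let $r\ge0$, and assume that
\begin{equation}\label{eq:tail}
        \vp\bigl((h+1)!\,\vartheta_h\bigr)\ge\Lambda(h+1)+1\qquad(h\ge1),
\end{equation}
as is the case when $\varphi$ is clean. Then for every $k\ge0$,
\begin{equation}\label{eq:main}
        a_k\equiv(k+1)^{k-1}M(k)\pmod{p^{\Lambda(k)+1}}.
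\end{equation}
\end{theorem}

The next four statements are the theorems of \cite{Ren}. The first combines Theorems~1.1 and~1.2 there, and the other three keep their numbers.

\begin{theorem}[Digit sums and residue classes in the special fiber]\label{thm:special}
Let $\varphi$ be clean and $r=0$. If $k\ge1$ has units digit $a$ and its other digits sum to $\sigma$, then
\[
        a_k\equiv(-1)^\sigma(a+1)^\sigma a_a\equiv(-1)^{a+\sigma}(a+1)^{a+\sigma-1}\pmod p.
\]
Moreover $a_{pm}\equiv(-1)^m$, $a_{pm-1}\equiv0$ and $a_{pm-2}\equiv-1\pmod p$ for all $m\ge1$.
\end{theorem}

For the higher fibers, let $v_n:=\vp(a_{p^n})$ and define
\[
\begin{aligned}
        A_n&:=\mu p^{n-e}-e+v_{n-e},&\qquad
        \alpha_n&:=\frac{(p^n)!}{q\,(p^{n-e})!}&&(n\ge e),\\
        B_n&:=p\,v_{n-1},&
        \gamma_n&:=\frac{(p^n)!}{p\,((p^{n-1})!)^p}\binom{q-1}{p-1}&&(n\ge1).
\end{aligned}
\]
A level $n\ge1$ has \emph{type $A$} if $n\ge e$ and $A_n<B_n$. It has \emph{type $B$} if $n<e$ or $B_n<A_n$. The \emph{branch word} lists the types of the levels $1,2,3,\dots$.

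\begin{theorem}[Recursive structure in the higher fibers]\label{thm:structure}
Let $\varphi$ be clean and $r\ge1$. Then $v_n=w_n$ for all $n$, so $\Lambda(k)$ is the digit weight $\sum_nk_nv_n$ of \cite{Ren}. Furthermore:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item $\vp(a_k)\ge\Lambda(k)$ for all $k\ge1$.
\item If $p\mid k$, then $a_k\equiv\prod_na_{p^n}^{k_n}\pmod{p^{\Lambda(k)+1}}$.
\item For $0\le n<e$ one has $v_n=p^nr$. For $n\ge e$ one has $A_n\ne B_n$ and $v_n=\min\{A_n,B_n\}$. Thus $v_n\le pv_{n-1}$ for all $n\ge1$. Modulo $p^{v_n+1}$,
\[
        a_{p^n}\equiv
        \begin{cases}
        \alpha_na_{p^{n-e}}&\text{if $n$ has type $A$},\\
        -\gamma_na_{p^{n-1}}^p&\text{if $n$ has type $B$}.
        \end{cases}
\]
\item $\Lambda(n_1+\dots+n_t)\le\Lambda(n_1)+\dots+\Lambda(n_t)$ for all integers $n_1,\dots,n_t\ge0$.
\end{enumerate}
\end{theorem}

The radius is expressed through
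\[
        \lambda:=\frac{u_s}{q^s},\qquad
        \theta:=\frac1{p-1}-\lambda=p^{-es}\left(\frac1{p-1}+es-r\right).
\]

\begin{theorem}[Branch word, valuations and radius]\label{thm:radius}
Let $\varphi$ be clean and $r\ge1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The branch word is $(B^{e-1}A)^sB^\infty$. One has $v_{je+t}=p^tu_j$ for $0\le j\le s$ and $0\le t<e$, and $v_n=\lambda p^n$ for $n\ge es$.
\item $p^{-v_n}a_{p^n}\equiv\varepsilon(n)\pmod p$ for all $n\ge0$, and $a_k\equiv M(k)\pmod{p^{\Lambda(k)+1}}$ whenever $p\mid k$.
\item $\vp(a_k)=\Lambda(k)=\lambda k+O(1)$ whenever $p\mid k$.
\item The series $f$ has $p$-adic radius of convergence $p^{-\theta}$. If $e=2$, then $\theta=p^{-r}/(p-1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Stability under tails]\label{thm:tail}
Let $\varphi$ be as in \eqref{eq:family}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
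\item If $r=0$ and all $\vartheta_h$ lie in $p\Zp$, then each $a_k$ is congruent modulo $p$ to its value for the clean germ, and the conclusions of Theorem~\ref{thm:special} hold for $\varphi$.
\item If $r\ge1$ and $\vp(\vartheta_h)\ge\Lambda(h+1)+1$ for all $h\ge1$, then the conclusions of Theorems~\ref{thm:structure} and~\ref{thm:radius} hold for $\varphi$, with the same weight $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}[What the congruence adds]
For $r\ge1$, Theorem~\ref{thm:main} also treats the indices prime to $p$: it shows that $\vp(a_k)=\Lambda(k)$ if and only if $k\not\equiv-1\pmod p$. In addition, the factorial makes \eqref{eq:tail} weaker than the hypotheses of Theorem~\ref{thm:tail}.
\end{remark}

For $X,Y\in\Qp$, a congruence $X\equiv Y\pmod{p^n}$ means $\vp(X-Y)\ge n$. For nonzero $X,Y$ we write $X\sim Y$ if $X/Y\in1+p\Zp$. This equivalence relation respects products and quotients. Infinite sums, exponentials and logarithms of series are taken $x$-adically in $\Qp[\![x]\!]$.

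Section~\ref{sec:ring} constructs the ring $R$, and Section~\ref{sec:model} proves Theorem~\ref{thm:main}. Section~\ref{sec:consequences} reads off Theorems~\ref{thm:special}--\ref{thm:tail}.

\section{Divided monomials and structural lemmas}\label{sec:ring}

We need two numerical facts. First, separating the multiples of $p$ in $k!$ and applying Wilson's theorem gives $k!\sim(-p)^{\lfloor k/p\rfloor}\lfloor k/p\rfloor!\,k_0!$. Iteration yields the classical refinement of Legendre's formula (see \cite{Granville}):
\begin{equation}\label{eq:factorial}
        k!\sim(-p)^{(k-S_p(k))/(p-1)}\prod_nk_n!,
        \qquad\text{so that}\qquad
        (p^n)!\sim(-1)^np^{(p^n-1)/(p-1)}.
\end{equation}
Second, the definition of $u_j$ gives $u_{j+1}-qu_j=(q-1)(ej-r)+\mu-e$. Here $0<\mu-e<q-1$ because $e\ge2$, and the integer $ej-r$ is negative exactly when $j<s$. Hence
\begin{equation}\label{eq:slope}
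        u_{j+1}<qu_j\quad(j<s),\qquad u_{j+1}>qu_j\quad(j\ge s).
\end{equation}

Let $\eta=(\eta_0,\eta_1,\dots)$ range over the finitely supported sequences of nonnegative integers, and put
\[
        |\eta|:=\sum_j\eta_j,\qquad
        \deg\eta:=\sum_j\eta_jq^j,\qquad
        y_j:=-\frac{p^rx^{q^j}}{q^j},\qquad
        y^{[\eta]}:=\prod_j\frac{y_j^{\eta_j}}{\eta_j!}.
\]
Call $\eta$ \emph{canonical} if $\eta_j<q$ for $j<s$ and $\eta_j=0$ for $j>s$. There are finitely many sequences of degree $k$, and exactly one of them is canonical. It is obtained by cutting the base-$p$ expansion of $k$ into $s$ blocks of length $e$ and one final block:
\begin{equation}\label{eq:canonical}
        \eta_j=\sum_{n:\,N(n)=j}k_np^{\,n-ej}.
\end{equation}

\begin{lemma}[The dominant monomial]\label{lem:dominant}
Let $\deg\eta=k$, and write $y^{[\eta]}=C(\eta)\,x^k/k!$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
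\item $\sum_j\eta_ju_j\ge\Lambda(k)$, with equality if and only if $\eta$ is canonical.
\item If $\eta$ is canonical, then $C(\eta)\sim M(k)$. Otherwise $\vp C(\eta)>\Lambda(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) View $\eta$ as a partition of $k$ with $\eta_j$ parts equal to $q^j$. If $\eta_j\ge q$ for some $j<s$, merge $q$ parts $q^j$ into one part $q^{j+1}$. If $\eta_j\ge1$ for some $j>s$, split one part $q^j$ into $q$ parts $q^{j-1}$. By \eqref{eq:slope}, either move strictly lowers $\sum_j\eta_ju_j$. So the minimum in degree $k$ is attained only at the canonical sequence, where by \eqref{eq:canonical} it equals $\sum_nk_nw_n=\Lambda(k)$.

(ii) We have $y_j=c_jx^{q^j}/(q^j)!$, where $c_j=-p^r(q^j)!/q^j\sim(-1)^{1+ej}p^{u_j}$ by \eqref{eq:factorial}. Thus
\[
        C(\eta)=\frac{k!}{\prod_j\eta_j!\,((q^j)!)^{\eta_j}}\ \prod_jc_j^{\eta_j}.
\]
The fraction is an integer, since it counts the partitions of a $k$-element set with $\eta_j$ blocks of size $q^j$ for each $j$. So (i) settles the non-canonical case. If $\eta$ is canonical, the base-$p$ digits of the $\eta_j$ are together those of $k$, and \eqref{eq:factorial} gives
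\[
        \prod_j\eta_j!\,((q^j)!)^{\eta_j}
        \sim(-p)^{\sum_j(\eta_jq^j-S_p(\eta_j))/(p-1)}\prod_nk_n!\sim k!.
\]
Since $p$ is odd, it follows that
\[
        C(\eta)\sim\prod_jc_j^{\eta_j}
        =\prod_nc_{N(n)}^{\,k_np^{n-eN(n)}}
        \sim\prod_n\bigl(\varepsilon(n)p^{w_n}\bigr)^{k_n}=M(k).\qedhere
\]
\end{proof}

Define
\[
        R:=\Bigl\{\sum_{k\ge0}b_k\frac{x^k}{k!}:\ b_k\in p^{\Lambda(k)}\Zp\Bigr\},\qquad
        I:=R\cap x\Qp[\![x]\!],\qquad
        \Psi F(x):=\frac{F(x^q)}q.
\]
The sets $R$, $I$ and $pI$ are defined by conditions on individual coefficients, so they are $x$-adically closed.

\begin{lemma}[Calculus modulo $pI$]\label{lem:ring}
The set $R$ consists of all sums $\sum_\eta b_\eta y^{[\eta]}$ with $b_\eta\in\Zp$. It is a ring, and $I$ is an ideal. For $F,H\in I$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\Psi F\in I$ and $\Psi(FH)\in pI$;
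\item $\exp(pF)\equiv1$ and $q^{-1}\log(1+qF)\equiv F\pmod{pI}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dominant}(ii), the $y^{[\eta]}$ of degree $k$ span $p^{\Lambda(k)}\Zp\,x^k/k!$ over $\Zp$. This proves the first assertion. The second follows because $y^{[\eta]}y^{[\eta']}$ is an integer multiple of $y^{[\eta+\eta']}$.

Since $y_j(x^q)=qy_{j+1}$, we have $\Psi y^{[\eta]}=q^{|\eta|-1}y^{[(0,\eta_0,\eta_1,\dots)]}$, which lies in $I$ for $\eta\ne0$. Hence $\Psi I\subset I$, and $\Psi(FH)=q(\Psi F)(\Psi H)\in pI$. For (ii), expand both series and use $\vp(m)\le\vp(m!)\le m-1$. This shows that $p^m/m!\in p\Zp$ for $m\ge1$ and that $q^{m-1}/m\in p\Zp$ for $m\ge2$.
\end{proof}

\section{The tree-function model and the proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:model}

By Lagrange inversion, the tree function $\tau(z)=\sum_{m\ge1}m^{m-1}z^m/m!$ satisfies $\tau=z\exp\tau$; see \cite{CGHJK}. Equivalently,
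\begin{equation}\label{eq:tree}
        \cE(z):=\frac{\tau(z)}z=\sum_{m\ge0}(m+1)^{m-1}\frac{z^m}{m!}
        \qquad\text{satisfies}\qquad \log\cE(z)=z\,\cE(z).
\end{equation}

\begin{lemma}[The model]\label{lem:model}
The series
\[
        G:=\sum_\eta(\eta_0+1)^{|\eta|-1}y^{[\eta]}\in1+I
\]
satisfies $\log G=y_0G+\sum_{j\ge1}y_j$.
\end{lemma}

\begin{proof}
Put $E=\exp\bigl(\sum_{j\ge1}y_j\bigr)$. Summing over $\eta_1,\eta_2,\dots$ with $\eta_0=m$ fixed, we find
\[
        G=\sum_{m\ge0}(m+1)^{m-1}\frac{y_0^m}{m!}E^{m+1}=E\,\cE(y_0E).
\]
By \eqref{eq:tree}, $\log G=\log E+y_0E\,\cE(y_0E)=\log E+y_0G$.
\end{proof}

\begin{proposition}[Comparison with the model]\label{prop:compare}
If \eqref{eq:tail} holds, then $g:=f/x$ lies in $G+pI$.
\end{proposition}

\begin{proof}
Write $\varphi(z)=z^q(1+qT(z))$, where $T(z)=p^rz+\sum_{h\ge1}\vartheta_hz^{h+1}$. The B\"ottcher equation reads $g(x)^q\bigl(1+qT(xg)\bigr)=g(x^q)$. Taking logarithms, we see that $\log g$ is a fixed point of the map
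\[
        \Gamma(L):=\Psi L-\frac1q\log\bigl(1+qT(x\exp L)\bigr)
\]
from $x\Qp[\![x]\!]$ to itself. If $L\equiv L'\pmod{x^n}$ with $n\ge1$, then $\Gamma(L)\equiv\Gamma(L')\pmod{x^{n+1}}$. So every orbit of $\Gamma$ converges to $\log g$. We claim that $\Gamma$ maps the closed set $\log G+pI$ into itself.

Let $L\in\log G+pI$; all congruences below are modulo $pI$. By Lemma~\ref{lem:ring}(ii), $H:=\exp L$ satisfies $H\equiv G$. Hypothesis \eqref{eq:tail} says that $\vartheta_hx^{h+1}\in pI$, so
\[
        T(xH)=-y_0H+\sum_{h\ge1}\vartheta_hx^{h+1}H^{h+1}\equiv-y_0G.
\]
In particular $T(xH)\in I$, and Lemma~\ref{lem:ring}(ii) gives $\Gamma(L)\equiv\Psi L+y_0G$. Next, Lemmas~\ref{lem:ring}(i) and~\ref{lem:model} and the identity $\Psi y_j=y_{j+1}$ give
\[
        \Psi L\equiv\Psi\log G=\Psi\bigl(y_0(G-1)\bigr)+\sum_{j\ge0}\Psi y_j\equiv\sum_{j\ge1}y_j.
\]
Therefore $\Gamma(L)\equiv y_0G+\sum_{j\ge1}y_j=\log G$, which proves the claim.

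It follows that $\log g\in\log G+pI$. Exponentiating, we get $g\in G+pI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta$ be the canonical sequence of degree $k$. Comparing the coefficients of $x^k/k!$ in Proposition~\ref{prop:compare} and applying Lemma~\ref{lem:dominant}(ii), we obtain
\[
        a_k\equiv(\eta_0+1)^{|\eta|-1}M(k)\pmod{p^{\Lambda(k)+1}}.
\]
It remains to check that $(\eta_0+1)^{|\eta|-1}\equiv(k+1)^{k-1}\pmod p$. We have $\eta_0\equiv k\pmod p$ and $|\eta|\equiv k\pmod{p-1}$, so Fermat's little theorem applies when $p\nmid k+1$. When $p\mid k+1$, both sides vanish modulo $p$, because $k\ge|\eta|\ge\eta_0\ge p-1\ge2$.
\end{proof}

\begin{remark}[The prime $2$]
Theorem~\ref{thm:main} remains true for $p=2$. The oddness of $p$ was used only to track signs, which are irrelevant when $-1\sim1$, and in the last sentence of the proof. For $p=2$ that step is trivial when $k=1$, and an odd $k>1$ is not a power of $q$, so again $|\eta|\ge2$.
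\end{remark}

\section{Proof of \texorpdfstring{Theorems~\ref{thm:special}--\ref{thm:tail}}{Theorems 1.2--1.5}}\label{sec:consequences}

From here on, the only property of the $a_k$ that we use is \eqref{eq:main}.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
For $r=0$ we have $s=0$, $w_n=0$ and $\varepsilon(n)=-1$. Thus $\Lambda=0$ and $M(k)=(-1)^{S_p(k)}=(-1)^k$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:special}
        a_k\equiv(-1)^k(k+1)^{k-1}\pmod p.
\end{equation}
Since $k\equiv a\pmod p$ and $k\equiv a+\sigma\pmod{p-1}$, the right side is congruent to $(-1)^{a+\sigma}(a+1)^{a+\sigma-1}$. Indeed, this is Fermat's little theorem if $a<p-1$, and both numbers are divisible by $p$ if $a=p-1$. Applying \eqref{eq:special} to the index $a$ gives the expression in terms of $a_a$. The last three congruences are the cases $k=pm$, $pm-1$, $pm-2$ of \eqref{eq:special}.
\end{proof}

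\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $k=1$ or $p\mid k$, then $(k+1)^{k-1}\equiv1\pmod p$. Hence
\begin{equation}\label{eq:leading}
        a_{p^n}\sim\varepsilon(n)p^{w_n}\quad(n\ge0),
        \qquad
        a_k\sim M(k)\sim\prod_na_{p^n}^{k_n}\quad(p\mid k).
\end{equation}
This proves $v_n=w_n$ and (2), while (1) is immediate from \eqref{eq:main}. For (4), apply Lemma~\ref{lem:dominant}(i) to the sum of the canonical sequences of degrees $n_1,\dots,n_t$.

Part (3) is now a check on explicit numbers. For $n<e$ we have $w_n=p^nu_0=p^nr$. From \eqref{eq:factorial} and $\binom{q-1}{p-1}\equiv(-1)^{p-1}=1\pmod p$ we get
\[
        \alpha_n\sim(-1)^ep^{\mu p^{n-e}-e},\qquad \gamma_n\sim-1.
\]
For $n\ge e$, put $j=N(n-e)$ and $t=n-e(j+1)\ge0$. Then $v_{n-e}=p^tu_j$, and the identity $u_{j+1}=u_j+\mu q^j-e$ gives
\[
        A_n=p^tu_{j+1}+e(p^t-1).
\]

Suppose first that $n\in\{e,2e,\dots,se\}$. Then $j<s$ and $t=0$, so by \eqref{eq:slope},
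\[
        v_n=u_{j+1}=A_n<qu_j=B_n.
\]
Thus $n$ has type $A$. As $\varepsilon(n)=(-1)^e\varepsilon(n-e)$, \eqref{eq:leading} gives $a_{p^n}\sim\alpha_na_{p^{n-e}}$.

For every other $n\ge1$ we have $N(n)=N(n-1)$. Hence $v_n=B_n$ and $\varepsilon(n)=\varepsilon(n-1)$, and \eqref{eq:leading} gives $a_{p^n}\sim-\gamma_na_{p^{n-1}}^p$. To see that $n$ has type $B$, we may assume $n\ge e$. If $j<s$, then $N(n)=j+1$ and $t\ge1$, so $v_n=p^tu_{j+1}<A_n$. If $j=s$, then $v_n=p^tqu_s<p^tu_{s+1}\le A_n$ by \eqref{eq:slope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
We have just seen that the levels $e,2e,\dots,se$ have type $A$ and that all others have type $B$. Together with $v_n=w_n$, this is (a). Part (b) and the first equality in (c) follow from \eqref{eq:leading}. For every $k$, the difference $\Lambda(k)-\lambda k=\sum_{n<es}k_n(w_n-\lambda p^n)$ is bounded independently of $k$, which completes (c).

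By Theorem~\ref{thm:structure}(1) and \eqref{eq:factorial},
\[
        \vp(a_k/k!)\ge\Lambda(k)-\frac k{p-1}=-\theta k+O(1).
\]
For $k=p^n$ with $n\ge es$, the left side equals $-\theta k+1/(p-1)$. Thus $\liminf_k\vp(a_k/k!)/k=-\theta$, and the radius is $p^{-\theta}$. If $e=2$, then $es$ is $r$ or $r+1$, and both cases give $\theta=p^{-r}/(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Each of the two hypotheses implies \eqref{eq:tail}; in (a) this is because $\Lambda=0$. So \eqref{eq:main} holds for $\varphi$, with the same right side as for the clean germ. The three preceding proofs therefore apply to $\varphi$ as written.
\end{proof}

\end{document}
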